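\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\sech}{\operatorname{sech}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[A sharp two-constants theorem]{A sharp two-constants theorem for the Khinchin-Ostrowski property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the analytic polynomials $p$ for which a given rearrangement-invariant norm of $\log^+|p|$ on the circle of radius $r$ is at most $k(1-r)$. We show that if the norm of $p$ in a weighted space $L^1(w)$ on the unit circle is at most $\varepsilon$, then the best bound for $|p(z)|$ is $\varepsilon^{\omega+o(1)}$, where $\omega$ is the harmonic measure at $z$ of a set described in real-variable terms. The weight is any integrable one, and the majorant $k$ is only assumed to be monotone and unbounded. In particular, we obtain a necessary and sufficient condition for the Khinchin-Ostrowski property on the whole scale of growth restrictions between the Nevanlinna characteristic and the maximum modulus. This extends, and makes quantitative, a theorem of Malman on the maximum modulus. For doubling majorants the condition can be expressed through Besov spaces or sets of Beurling-Carleson type. As an application we find the critical majorant for every norm. For $L^q$-means it is $k(t)=t^{1/q-1}$.
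\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Suppose that an analytic function is bounded by $1$ in the unit disk $\D$ and by $\varepsilon$ on a subset $E$ of the unit circle $\T$. By the two-constants theorem, its modulus at $z\in\D$ is at most $\varepsilon^{\omega(z,E)}$, where $\omega$ is the harmonic measure of the disk. The theorem of Khinchin and Ostrowski (see \cite{HJ}) says that smallness still passes from a set of positive measure into the disk if only the Nevanlinna characteristic is bounded. For functions which are allowed to grow, this depends on the fine structure of $E$. We determine here when it happens, and at what rate.

Let $m$ be the normalized Lebesgue measure on $\T$. A \textit{weight} is a non-negative function $w\in L^1(m)$. A \textit{majorant} is a non-increasing unbounded function $k:(0,1]\to(0,\infty)$. Let $X$ be a rearrangement-invariant Banach function space on $(\T,m)$ with $\|1\|_X=1$, and let $X'$ be its associate space. The basic example is $X=L^q$, $X'=L^{q'}$, where $1\le q\le\infty$ and $1/q+1/q'=1$. We denote by $\Po(X,k)$ the set of analytic polynomials satisfying
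\begin{equation}\label{E:Growth}
\big\|\log^+|p(r\,\cdot)|\big\|_X\le k(1-r),\qquad 0\le r<1. \tag{Growth}
\end{equation}
For $X=L^\infty$ this is the pointwise bound $|p(z)|\le e^{k(1-|z|)}$, and for $X=L^1$ it is a bound on the Nevanlinna characteristic.

\begin{defn}[\textbf{Khinchin-Ostrowski property}]
For $z\in\D$ and $\varepsilon>0$, put
\[ M(z,\varepsilon)=\sup\Big\{|p(z)| : p\in\Po(X,k),\ \int_\T|p|w\,dm\le\varepsilon\Big\}.\]
The triple $(X,k,w)$ has the Khinchin-Ostrowski property if $M(z,\varepsilon)\to0$ as $\varepsilon\to0$, for every $z\in\D$.
\end{defn}

For $X=L^\infty$ this is the property studied by Malman in \cite{M25}, whose majorant is $\lambda(1/t)=e^{k(t)}$. A set $E$ corresponds to the weight $w=1_E$.

Only a certain part of the circle transmits smallness into the disk. To describe it, let $\Dy_n$ be the partition of $\T$ into $2^n$ half-open dyadic arcs. A function which is constant on each of them is a \textit{step function of generation $n$}. It is \textit{$B$-graded} if it is positive and its values on adjacent arcs of $\Dy_n$ differ by a factor of at most $B$.

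\begin{defn}[\textbf{Cascades and the core}]\label{D:Core}
A \textit{cascade} is a non-increasing sequence $(\phi_n)_{n\ge0}$ of non-negative step functions, $\phi_n$ being of generation $n$, such that
\[ \sum_{n\ge1}k(2^{-n})\,\|\phi_{n-1}-\phi_n\|_{X'}<\infty.\]
It is \textit{graded} if all $\phi_n$ are $B$-graded with one constant $B$. The \textit{core} $\Gamma=\Gamma(X,k,w)$ is the essential union of the sets $\{\phi>0\}$, where $\phi=\lim_n\phi_n$ runs through the limits of graded cascades for which
\begin{equation}\label{E:LogInt}
\int_\T\phi\,\log^- w\,dm<\infty.
\end{equation}
\end{defn}

Here $\log^-w=\max(0,-\log w)$ and $0\cdot\infty=0$. The essential union of a family is the smallest measurable set, modulo null sets, which contains almost all of each member.

\begin{thm}\label{T:Main}
Let $X$, $k$ and $w$ be as above, and let $z\in\D$. For every $\delta>0$ there are positive constants $c$ and $C$ such that
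\begin{equation}\label{E:Main}
c\,\varepsilon^{\omega(z,\Gamma)}\le M(z,\varepsilon)\le C\,\varepsilon^{\omega(z,\Gamma)-\delta},\qquad 0<\varepsilon\le1.
\end{equation}
In particular, $(X,k,w)$ has the Khinchin-Ostrowski property if and only if $m(\Gamma)>0$. The upper bound holds with $\delta=0$ if and only if $m(\Gamma)=0$ or $\log w\in L^1(m)$.
\end{thm}

The core has a simpler description if $k$ is \textit{doubling}, that is, if $k(t/2)\le Dk(t)$ for some constant $D$. For a closed set $F\subset\T$, let $G_n(F)$ be the union of its complementary arcs $\ell$ with $2^{-n-1}<m(\ell)\le2^{-n}$. For $1<q\le\infty$, we give the weak space $L^{q,\infty}$ the norm $\sup_A m(A)^{-1/q'}\int_A|f|\,dm$, so that $L^{\infty,\infty}=L^\infty$.

\begin{thm}\label{T:Doubling}
Let $k$ be doubling, and let $1<q\le\infty$.
\begin{enumerate}[(i)]
\item For every $X$, the core does not change if all cascades, graded or not, are admitted in Definition~\ref{D:Core}.
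\item If $X=L^{q,\infty}$, then $\Gamma$ is the essential union of the closed sets $F$ satisfying
\begin{equation}\label{E:BC}
\sum_{n\ge0}k(2^{-n})\,m\big(G_n(F)\big)^{1/q'}<\infty,\qquad \int_F\log w\,dm>-\infty.
\end{equation}
\item If $X=L^q$ and $k(t)=t^{-\sigma}$ with $0<\sigma<1/q'$, then $\Gamma$ is the essential union of the sets $\{\phi>0\}$, where $\phi\ge0$ belongs to the Besov space $B^\sigma_{q',1}$ and satisfies \eqref{E:LogInt}.
\end{enumerate}
\end{thm}

\subsection{Comparison with earlier results}
The results closest to ours concern $X=L^\infty$. Put $h(t)=tk(t)$. A closed set is an \textit{$h$-Beurling-Carleson set} if its complementary arcs satisfy $\sum_\ell h(m(\ell))<\infty$. For doubling $k$, this is the first condition in \eqref{E:BC} with $q=\infty$. Building on work of Kegejan and of Khrushchev \cite{Kh}, Malman proved the following in \cite{M25}.

\begin{thm*}[\textbf{Malman}]
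Assume that $h$ is continuous and increasing, with $h(0)=0$. If $E$ is an $h$-Beurling-Carleson set of positive measure, then $(L^\infty,k,1_E)$ has the Khinchin-Ostrowski property. In particular, the property holds for some closed set without interior.
\end{thm*}

If $h$ is increasing then $k$ is doubling, and Theorem~\ref{T:Doubling} gives $\Gamma=E$. So Malman's theorem is contained in ours, with the stronger conclusion
\[ M(z,\varepsilon)=\varepsilon^{\omega(z,E)+o(1)}.\]
This is the same exponent as for bounded functions.

Converse statements are known in the language of the splitting problem for mean polynomial approximation. For regular majorants below $1/t$ they are due to Khrushchev \cite{Kh} for sets, and to Bergqvist and Malman \cite{BM} for weights. Larger majorants are treated by Kriete and MacCluer \cite{KM} and by Malman \cite{M23}, and the largest ones through Volberg's theorem \cite{VJ}. We therefore claim no novelty for the qualitative criterion when $X=L^\infty$ and $k$ is regular. Theorem~\ref{T:Main} goes further in three ways:
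\begin{itemize}
\item it gives the exact rate for every weight, also when the core is only a part of $\{w>0\}$;
\item it replaces the pointwise bound by a bound on an arbitrary rearrangement-invariant mean of $\log^+|p|$;
\item it needs no regularity of the majorant.
\end{itemize}
It was left open in \cite{M25} whether the regularity assumed there is needed. Theorem~\ref{T:Doubling} shows that doubling is enough. In Section~\ref{S:Example} we show that some assumption is required: there is a continuous majorant with $h(0+)=0$ for which an $h$-Beurling-Carleson set of positive measure fails the property.

Integral bounds have been used in place of pointwise ones in the related $\log\log$-theorems by Rashkovskii \cite{R}. Sets carrying functions from other smoothness classes appear in recent work on simultaneous approximation \cite{BLM}.

\subsection{The technique: barriers and Jensen measures}
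The proofs in \cite{Kh} and \cite{M25} integrate $\log|p|$ against the harmonic measure of a subdomain of $\D$. We use instead a non-negative test function, a barrier, which is built from a cascade. It vanishes on $\T$, and its Laplacian is bounded above in terms of the differences $\phi_{n-1}-\phi_n$. Green's formula then gives the upper bound in \eqref{E:Main}. The lower bound rests on the classical duality between subharmonic functions and Jensen measures (see \cite{G}), and on the observation that a suitable Jensen measure produces a graded cascade.

These two arguments do not match at first. The duality produces cascades with a large constant $B$, while the barrier requires slowly varying ones. Without regularity of $k$ we cannot repair this by shifting the generations. We do it with a nonlinear operator based on the rising sun lemma of F.~Riesz.

\subsection{An application: the critical majorant for each norm}
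The point of \cite{M25} is that, for $X=L^\infty$, arcs decide the Khinchin-Ostrowski property from the majorant $1/t$ upwards, and not below it. Let
\[ \beta(t)=\|1_I\|_{X'},\qquad m(I)=t,\]
and let $O(w)$ be the union of the open arcs on which $\log w$ is integrable. In our notation, Levinson's condition reads
\begin{equation}\label{E:LogLog}
\int_0^1\log^+k(t)\,dt<\infty. \tag{LogLog}
\end{equation}

\begin{thm}\label{T:Critical}
Let $X$ and $k$ be arbitrary.
\begin{enumerate}[(i)]
\item If $\liminf_{t\to0}\beta(t)k(t)>0$, then $\Gamma\subset O(w)$ for every weight $w$. Under \eqref{E:LogLog}, we have $\Gamma=O(w)$.
\item If $\liminf_{t\to0}\beta(t)k(t)=0$, then there is a weight with $O(w)=\emptyset$ and $\Gamma=\T$. If $k$ is also doubling, there is a closed set $E$ of positive measure and without interior such that $\Gamma(X,k,1_E)=E$.
\end{enumerate}
\end{thm}

Thus the critical majorant is $1/\beta(t)$, which equals $t^{1/q-1}$ for $X=L^q$. At $q=\infty$ we recover Malman's threshold. At $q=1$ we see that the classical Khinchin-Ostrowski theorem is sharp: if the characteristic may tend to infinity, however slowly, then a set with the property must contain almost all of an arc.

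For non-doubling $k$, Theorem~\ref{T:Main} applies to each individual set, but we do not give a condition on $k$ alone for the existence of a set as in (ii).

\subsection{Outline}
Section~\ref{S:Cascades} contains the real-variable arguments. The upper bound in Theorem~\ref{T:Main} is proved in Section~\ref{S:Upper}, and the rest of that theorem in Section~\ref{S:Lower}. Sections~\ref{S:Doubling} and~\ref{S:Critical} contain the proofs of Theorems~\ref{T:Doubling} and~\ref{T:Critical}.

\section{Flattening of cascades}\label{S:Cascades}

\subsection{Conventions}
We identify $\T$ with $\R/\mathbb{Z}$, and functions on $\T$ with periodic functions on $\R$. Relations between measurable sets and functions are understood modulo null sets. The letter $C$ denotes constants which do not depend on the generation.

We use the following facts about $X$ and $X'$ (see \cite[Chapters 1 and 2]{BS}). Both norms lie between those of $L^1$ and $L^\infty$, and each is the associate norm of the other. In either norm, for $f,g\ge0$,
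\begin{equation}\label{E:HLP}
\int(f-c)^+dm\le\int(g-c)^+dm\ \text{ for all }c\ge0\quad\Longrightarrow\quad\|f\|\le\|g\|.
\end{equation}
In particular, convolution with a probability measure is a contraction. Hence, if $u\ge0$ is subharmonic in $\D$, then $\|u(r\,\cdot)\|_X$ increases with $r$, and
\begin{equation}\label{E:Pointwise}
u(z)\le\frac{r+|z|}{r-|z|}\,\|u(r\,\cdot)\|_X,\qquad |z|<r<1.
\end{equation}

We write $k_n=k(2^{-n})$ and, for a cascade, $d_n=\phi_{n-1}-\phi_n$. Summing the tail of the defining series gives
\begin{equation}\label{E:Tail}
\|\phi_n-\phi\|_{L^1}\le C/k_{n+1}.
\end{equation}
A cascade given only for $n\ge n_0$ is completed by setting the earlier terms equal to $\max\phi_{n_0}$. We call a cascade \textit{flat} if its terms are positive and
\begin{equation}\label{E:Flat}
\phi_n(x')\le C\exp\big(2^n|x-x'|/10\big)\,\phi_n(x),\qquad x,x'\in\R,\ n\ge0.
\end{equation}
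Flat cascades are graded. The termwise minimum of two cascades is a cascade, and it is graded, or flat, if both of them are.

\subsection{Levinson's condition}
The next two lemmas are discrete versions of the usual alternative between quasianalyticity and the existence of cut-off functions. Fix $b>1$, and let $n(j)$ be the least $n\ge0$ with $k_{n+1}\ge b^{2j}$. For large $j$ we have $k_{n(j)}<b^{2j}$, and the length of $\{t:k(t)\ge b^{2j}\}$ lies between $2^{-n(j)-1}$ and $2^{-n(j)}$. So, whatever the value of $b$, condition \eqref{E:LogLog} is equivalent to $\sum_j2^{-n(j)}<\infty$.

\begin{lem}\label{L:Quasi}
If the limit $\phi$ of a graded cascade satisfies $0<m(\phi=0)<1$, then \eqref{E:LogLog} holds.
\end{lem}

\begin{proof}
Take $b=2B$ and put $\alpha_j=m(\phi<b^{-j})$, so that $\alpha_j\to m(\phi=0)$. Let $j$ be large and $n=n(j)$. By \eqref{E:Tail} and Chebyshev's inequality, the set $U=\{\phi_n<2b^{-j}\}$ has measure at least $\alpha_j-Cb^{-j}>0$. Both $U$ and the arcs of $\Dy_n$ adjacent to it lie in
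\[\{\phi_n<b^{1-j}\}\subset\{\phi<b^{1-j}\}.\]
The last set has measure less than $1$, so some adjacent arc lies outside $U$. Therefore $\alpha_{j-1}\ge\alpha_j-Cb^{-j}+2^{-n(j)}$. Now sum over $j$.
\end{proof}

\begin{lem}\label{L:Cutoff}
Assume \eqref{E:LogLog}, and let $J\ne\T$ be a dyadic arc. There is a flat cascade $(\zeta_n)_n$ whose limit equals $1$ on the middle half of $J$ and $0$ outside $J$.
\end{lem}

\begin{proof}
Take $b=2$ and a large $j_0$. Let $J_{j_0}$ be the middle half of $J$, and obtain $J_{j+1}$ from $J_j$ by adding $30$ arcs of $\Dy_{n(j)}$ on each side. If $j_0$ is large enough, each $J_j$ is a union of arcs of $\Dy_{n(j)}$ and is contained in $J$. Let $\zeta_n$ be the product, over all $j\ge j_0$ with $n(j)\le n$, of the functions equal to $1$ on $J_j$ and to $1/8$ elsewhere.

The jumps of $\log\zeta_n$ have size $\log8<3$ and are at least $30\cdot2^{-n}$ apart, which gives \eqref{E:Flat}. Since the arcs $J_j$ increase, the $j$th factor changes the product of the preceding ones by at most $8^{j_0-j}$. Hence
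\[\sum_nk_n\|\zeta_{n-1}-\zeta_n\|_{X'}\le\sum_{j\ge j_0}4^j\,8^{j_0-j}<\infty.\qedhere\]
\end{proof}

\subsection{A rising sun operator}

\begin{lem}\label{L:Sun}
For every integer $K\ge2$ there is a map $R$ on the bounded real measurable functions on $\T$ with the following properties.
\begin{enumerate}[(i)]
\item $R$ preserves order and commutes with rotations. Moreover, $\inf f\le Rf\le f$ and $m(Rf<\tau)\le K^2m(f<\tau)$ for all $\tau$.
\item If $g\le f$, then $\|Rf-Rg\|_{X'}\le K^2\|f-g\|_{X'}$.
\item If $f$ is a $B$-graded step function of generation $n$, then $Rf$ is a step function of generation $n$, and $Rf(x+j2^{-n})\le B\,Rf(x)$ for all integers $|j|\le K$.
\end{enumerate}
\end{lem}

\begin{proof}
For a measurable set $U\subset\T$, put
\[ Q(x)=\sup_{x'\le x}\int_{x'}^x(K1_U-1),\qquad U^+=\{Q>0\}.\]
The set $U^+$ increases with $U$, and contains $U$ by the density theorem. We claim that
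\begin{equation}\label{E:Sun}
m(U^+)=\min\big(1,Km(U)\big).
\end{equation}
If $Km(U)>1$, then $Q\equiv\infty$. Otherwise $Q$ is a periodic Lipschitz function, and $Q'=(K1_U-1)1_{U^+}$ almost everywhere. Integration over a period proves the claim. As a consequence,
\begin{equation}\label{E:SunDiff}
m(V^+\setminus U^+)\le m\big((U\cup V)^+\big)-m(U^+)\le Km(V\setminus U).
\end{equation}

Define $R^+f(x)=\inf\{\tau:x\in\{f<\tau\}^+\}$, so that $\{R^+f<\tau\}=\{f<\tau\}^+$. The map $R^+$ satisfies (i) with $K$ in place of $K^2$. It also commutes with addition of constants and with multiplication by positive constants. Let $g\le f$ and $c\ge0$. We apply \eqref{E:SunDiff} to $V=\{g+c<\tau\}$ and $U=\{f<\tau\}$, and integrate in $\tau$. This gives
\[\int(R^+f-R^+g-c)^+\le K\int(f-g-c)^+\le\int\big(K(f-g)-c\big)^+.\]
By \eqref{E:HLP}, $R^+$ satisfies (ii) with the constant $K$.

Suppose now that $U$ is a union of arcs $I_l=[l2^{-n},(l+1)2^{-n})$. At their endpoints, $2^nQ$ is an integer or infinite. It follows that an interior point of $I_l$ lies in $U^+$ if and only if, for some $i\le l$, at least the fraction $1/K$ of the arcs $I_i,\dots,I_l$ lie in $U$. So $R^+$ preserves step functions of generation $n$.

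Let $f$ be as in (iii), $U=\{f<\tau\}$ and $V=\{f<B\tau\}$. Assume that $I_l\subset U^+$, choose $i$ as above, and let $0\le j\le K$. We check that $I_{l+j}\subset V^+$. This is clear if $I_{l+j}\subset U$. Otherwise, one of the arcs $I_i,\dots,I_{l+j}$ is not in $U$ but follows an arc of $U$, and so lies in $V$. Then at least $(l-i+1)/K+1\ge(l+j-i+1)/K$ of these arcs lie in $V$, as required. We have shown that
\[ R^+f(x+j2^{-n})\le B\,R^+f(x),\qquad 0\le j\le K.\]

Let $R^-$ be the mirror image of $R^+$, and put $R=R^-R^+$. Properties (i) and (ii) follow at once. Both $R^+$ and $R^-$ preserve every inequality of the form $f(\cdot+a)\le Bf$. Hence $R^+f$ is $B$-graded, and $R^-$ keeps the inequalities for $0\le j\le K$ while adding those for $-K\le j\le0$.
\end{proof}

\begin{prop}\label{P:Flatten}
Let $\phi$ be the limit of a graded cascade, and let $A\subset\{\phi>0\}$ have positive measure. There is a flat cascade whose limit is at most $\phi$, and is positive on a subset of $A$ of positive measure.
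\end{prop}

\begin{proof}
Take $K\ge\max(2,10\log B)$. Iterating Lemma~\ref{L:Sun}(iii), we get
\[R\phi_n(x')\le B^{2+2^n|x-x'|/K}R\phi_n(x).\]
Together with (ii), this shows that $(R\phi_n)_n$ is a flat cascade with limit $R\phi\le\phi$. If $\phi>0$ almost everywhere, then by (i) the same is true of $R\phi$, and we are done.

Otherwise \eqref{E:LogLog} holds, by Lemma~\ref{L:Quasi}. After shrinking $A$, we have $\phi\ge\tau>0$ on $A$. Choose $l\ge1$ and $J\in\Dy_l$ with $m(J\setminus A)<m(J)/(16K^2)$. For $n\ge l$, extend $\phi_n|_J$ to $\T$ by successive reflections in the endpoints of the arcs of $\Dy_l$. The extensions $\widetilde\phi_n$ form a $B$-graded cascade, whose limit $\widetilde\phi$ has period $2m(J)$. By (i), $R\widetilde\phi$ has the same period and $m(R\widetilde\phi<\tau)\le1/16$. So $R\widetilde\phi<\tau$ on at most one eighth of $J$. With $\zeta_n$ from Lemma~\ref{L:Cutoff}, the cascade $\min(R\widetilde\phi_n,\zeta_n)$ has the required properties.
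\end{proof}

\section{Barriers and the upper bound}\label{S:Upper}

In this section and the next, we use the conformal coordinates $e^{2\pi i(x+iy)}$ on the punctured disk, with $x\in\R/\mathbb{Z}$ and $y>0$. For $n\ge0$, let $S_n$ be the strip $2^{-n}\le y<2^{1-n}$. If $n\ge1$, then $1-e^{-2\pi y}\ge2^{-n}$ on $S_n$. So there \eqref{E:Growth} bounds the $X$-norm of $\log^+|p|$ on each horizontal line by $k_n$.

\subsection{The barrier of a flat cascade}

\begin{lem}\label{L:Barrier}
Let $(\phi_n)_n$ be a flat cascade. There are a smooth function $V\ge0$ on $y>0$ which vanishes for $y\ge2$, smooth functions $V_l\ge0$ on $y\ge0$, and functions $D_n\ge0$ on $\T$ with $\sum_nk_n\|D_n\|_{X'}<\infty$, such that:
\begin{enumerate}[(i)]
\item $V_l=V$ for $y\ge2^{-l}$, and $V_l(x,0)\le2\phi_l(x)$;
\item $\Delta(yV_l)\le\rho$ for all $l$, where $\rho=C2^nD_n(x)$ on $S_n$;
\item $y^2\int_0^1(\Delta V)^+(x,y)\,dx\to0$ as $y\to0$;
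\item $\liminf_{y\to0}V(x,y)>0$ for almost every $x$ with $\phi(x)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $L=\Delta+\frac2y\partial_y$, so that $\Delta(yv)=yLv$. Let $F_0=1/\phi_0$ and
\[F_n=\frac1{\phi_n}-\frac1{\phi_{n-1}}=\frac{d_n}{\phi_{n-1}\phi_n},\qquad n\ge1.\]
For $0\le y\le2^{1-n}$, define
\[ f_n(x,y)=(1+4^{n-1}y^2)\int_\R F_n(x-2^{-n}s)\sech(s/4)\,ds,\qquad v_n=\frac1{f_0+\dots+f_n}.\]

\textit{Step 1: $Lv_n\le0$.} Terms $f_i$ which vanish identically may be ignored, and the others are positive. Write $\eta=1+4^{i-1}y^2\in[1,2]$. The first two derivatives of $\sech$ are bounded in modulus by $\sech$, so
\[ \frac{Lf_i}{f_i}-2\frac{|\nabla f_i|^2}{f_i^2}\ge4^i\Big(-\frac3{16}+\frac3{2\eta}-\frac{2(\eta-1)}{\eta^2}\Big)=4^i\Big(\frac{4-\eta}{2\eta^2}-\frac3{16}\Big)>0.\]
By the Cauchy-Schwarz inequality, the sum $f=f_0+\dots+f_n$ satisfies
\[2|\nabla f|^2/f\le\sum_i2|\nabla f_i|^2/f_i\le Lf.\]
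This says that $L(1/f)\le0$.

\textit{Step 2: the size of $v_n$ and of its increments.} Since $F_n$ is a step function of generation $n$, we have $f_n\ge F_n/2$. Hence $v_n\le2\phi_n$. Put $D_0=1$ and
\[ D_n(x)=\int_\R d_n(x-2^{-n}s)\,e^{-|s|/10}\,ds,\qquad n\ge1.\]
Then $\|D_n\|_{X'}\le20\|d_n\|_{X'}$. By \eqref{E:Flat}, moving from $x$ to $x-2^{-n}s$ changes $\phi_{n-1}\phi_n$ by a factor of at most $Ce^{3|s|/20}$. Therefore
\begin{equation}\label{E:Increment}
f_n\le\frac{CD_n}{\phi_{n-1}\phi_n},\qquad v_{n-1}-v_n=f_nv_{n-1}v_n\le CD_n.
\end{equation}
We also have $0\le\partial_yf_i\le4^iyf_i$. So on $S_n$ the logarithmic $y$-derivatives of $f_n$, $v_{n-1}$ and $v_n$ are at most $C2^n$ in modulus. Moreover, \eqref{E:Increment} gives $f_iv_j^2\le CD_i$ for $i\le j$. It follows that on $S_n$, for $n\ge1$ and $j\in\{n-1,n\}$,
\begin{equation}\label{E:Derivatives}
|\partial_y(v_{n-1}-v_n)|\le C2^nD_n,\qquad y|\partial_yv_j|\le C\sum_{i\le n}4^{i-n}D_i.
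\end{equation}

\textit{Step 3: gluing.} Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ near $(-\infty,1]$ and to $0$ near $[2,\infty)$. Put $\chi_n(y)=\chi(2^ny)$. Define $V=\chi_0v_0$ on $S_0$, and
\[ V=(1-\chi_n)v_{n-1}+\chi_nv_n\quad\text{on }S_n,\ n\ge1.\]
Let $V_l=V$ for $y\ge2^{-l}$ and $V_l=v_l$ for $y\le2^{-l}$. These functions are smooth, and (i) holds. On $S_n$, $n\ge1$, Steps 1 and 2 give
\[ LV\le-(v_{n-1}-v_n)L\chi_n-2\chi_n'\,\partial_y(v_{n-1}-v_n)\le C4^nD_n.\]
On $S_0$ the function $LV$ is bounded, and below $2^{-l}$ we have $LV_l\le0$. This proves (ii). Next, on $S_n$,
\[ y^2\Delta V=y^2LV-2y\,\partial_yV\le C\sum_{i\le n}4^{i-n}D_i.\]
Since $\|D_i\|_{L^1}\to0$, we get (iii). Finally, on $S_n$, $n\ge1$, we have $1/V\le1/v_n\le C+C\phi^{-2}\sum_iD_i$. The series converges almost everywhere, which proves (iv).
\end{proof}

\subsection{Proof of the upper bound}
We recall two classical results. First, a locally bounded sequence of subharmonic functions $u_j$ has a subsequence which converges in $L^1_{\mathrm{loc}}$ and almost everywhere to a subharmonic function $U$, and along it $\limsup u_j\le U$ everywhere \cite[Theorem 4.1.9]{H}. Second, by Littlewood's theorem, a bounded subharmonic function $U$ in $\D$ has radial limits $U^*$ almost everywhere, and is dominated by their Poisson integral \cite[Chapter IV]{T}.

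By \eqref{E:Pointwise}, $M(z,\varepsilon)$ is bounded in $\varepsilon$. So the upper bound in \eqref{E:Main} follows from the next statement.

\begin{prop}
If $p_j\in\Po(X,k)$ and $\int|p_j|w\,dm\le e^{-N_j}$, where $N_j\to\infty$, then
\[\limsup_{j\to\infty}N_j^{-1}\log|p_j(z)|\le-\omega(z,\Gamma),\qquad z\in\D.\]
\end{prop}

\begin{proof}
The functions $u_j=(1+N_j^{-1}\log|p_j|)^+$ are continuous and subharmonic in the plane. They satisfy $u_j\le1+N_j^{-1}\log^+|p_j|$, and so $u_j\le1+o(1)$ uniformly on compact subsets of $\D$. Fix $z$ and pass to a subsequence which realizes the upper limit. We may then assume that $u_j\to U$ as above, with $0\le U\le1$. It suffices to prove that $U^*=0$ on $\Gamma$, since then $U(z)\le1-\omega(z,\Gamma)$. By Proposition~\ref{P:Flatten}, it is enough to show that $U^*=0$ on $\{\phi>0\}$ whenever $\phi$ is the limit of a flat cascade and satisfies \eqref{E:LogInt}.

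Take $V$, $V_l$ and $\rho$ from Lemma~\ref{L:Barrier}. For $2^{-l}<t<1$, put $W=\min(y,t)V_l$. Green's formula, applied to mollifications of $u_j$, gives
\[ 0\le\iint W\Delta u_j=\iint_{y>0}u_j\,\Delta W+\int_0^1u_j(x,0)V_l(x,0)\,dx.\]
The distribution $\Delta W$ equals $\Delta(yV_l)$ for $y<t$ and $t\Delta V$ for $y>t$. On the line $y=t$ it has the singular part $-V(x,t)\,dx$. Letting $l\to\infty$, we obtain
\begin{equation}\label{E:Green}
\int_0^1u_j(x,t)V(x,t)\,dx\le2\int_\T u_j\phi\,dm+\iint_{y<t}u_j\rho+t\iint_{y>t}u_j(\Delta V)^+.
\end{equation}

On $\T$ we have $N_ju_j\le e^{N_j}|p_j|w+\log^-w$. So the first term on the right tends to $0$, by \eqref{E:LogInt}. For the second term, \eqref{E:Growth} gives
\[\iint_{y<1}\rho\,\log^+|p_j|\le C\sum_nk_n\|D_n\|_{X'}<\infty.\]
For almost every $t$, we have $u_j(\cdot,t)\to U(\cdot,t)$ almost everywhere. For such $t$, Fatou's lemma and \eqref{E:Green} yield
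\[\int_0^1U(x,t)V(x,t)\,dx\le\iint_{y<t}\rho+t\iint_{y>t}(\Delta V)^+.\]
The right side tends to $0$ with $t$, by the integrability of $\rho$ and Lemma~\ref{L:Barrier}(iii). Fatou's lemma and Lemma~\ref{L:Barrier}(iv) now show that $U^*=0$ on $\{\phi>0\}$.
\end{proof}

\section{Jensen measures and the lower bound}\label{S:Lower}

\subsection{From measures to cascades}
Fix $z\in\D$. Constants in this section may depend on $z$. Put $y_n=2^{-n-4}$, and consider the interlacing circles
\[ T_n=\{y=y_n\},\qquad Z_n=\{y=3y_n/4\}.\]
The growth will be tested on the circles $T_n$, and zeros will be placed on the circles $Z_n$. Choose $n_0\ge1$ so that $z$ lies inside $T_{n_0-1}$. From now on we use only the circles with $n\ge n_0$. With $\kappa=k_0/(2k_{n_0})$, put
\[ [u]=\sup_{n\ge n_0}\frac{\|u^+|_{T_n}\|_X}{\kappa k_n}.\]
The radius of $T_n$ exceeds $1-2^{-n-1}$. Since the means increase with the radius, an analytic function $f$ with $[\log|f|]\le2$ satisfies \eqref{E:Growth}.

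For a positive measure $\nu_n$ on $T_n$, let $\|\nu_n\|_*$ be the supremum of $\int f\,d\nu_n$ over continuous $f\ge0$ with $\|f\|_X\le1$. It is at least the mass of $\nu_n$. For $\nu=\sum_n\nu_n$, we write $\|\nu\|=\sum_n\kappa k_n\|\nu_n\|_*$. Then
\begin{equation}\label{E:Tight}
\sum_{i\ge n}\nu_i(T_i)\le\frac{\|\nu\|}{\kappa k_n}.
\end{equation}
Let $P_a$ be the Poisson kernel at $a\in\D$, and let $g(a,b)=\log|(1-\bar ab)/(a-b)|$. Put
\[ g\nu=\int g(a,\cdot)\,d\nu(a),\qquad P^*\nu=\int P_a\,d\nu(a),\qquad\phi^\nu=P_z-P^*\nu.\]
We call $\nu$ \textit{admissible} if $\|\nu\|<\infty$, $\phi^\nu\ge0$ on $\T$, and $g\nu\le g(z,\cdot)$ on every $Z_n$.

\begin{lem}\label{L:MeasureCascade}
If $\nu$ is admissible and $\phi^\nu$ satisfies \eqref{E:LogInt}, then $\phi^\nu=0$ outside $\Gamma$.
\end{lem}

\begin{proof}
Put $\pi_n=P^*\nu_n$, and $\psi_n=P_z-\sum_{i\le n}\pi_i$ for $n\ge n_0-1$. These functions decrease to $\phi^\nu$. The formula for the Poisson kernel gives $|\pi_n'|\le\pi_n/y_n$. Since Poisson integration is a contraction on $X$, we also have $\|\pi_n\|_{X'}\le\|\nu_n\|_*$.

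For $n\ge n_0$, the function $g_n=g(z,\cdot)-\sum_{i\le n}g\nu_i$ is harmonic for $0<y<y_n$. It vanishes for $y=0$, and is non-negative for $y=H:=3y_n/4$. The Poisson formula for a strip gives
\[ 2\pi\psi_n(x)=\partial_yg_n(x,0)=\frac{\pi}{4H^2}\int_\R\sech^2\Big(\frac{\pi(x-s)}{2H}\Big)g_n(s,H)\,ds.\]
Hence $|\psi_n'|\le C2^n\psi_n$, and this holds for $n=n_0-1$ as well. If some $\psi_n$ has a zero, then it vanishes identically, and so does $\phi^\nu$. We may therefore assume that all $\psi_n$ are positive.

Put $F_{n_0-1}=1/P_z$ and $F_n=1/\psi_n-1/\psi_{n-1}=\pi_n/(\psi_{n-1}\psi_n)$. Then $|F_n'|\le C2^nF_n$. Let $F_n^\#$ be equal on each arc of $\Dy_n$ to the supremum of $F_n$ over that arc, so that $F_n\le F_n^\#\le CF_n$. The step functions $\phi_n=1/\sum_{i\le n}F_i^\#$ satisfy
\[ \psi_n/C\le\phi_n\le\psi_n,\qquad\phi_{n-1}-\phi_n=F_n^\#\phi_{n-1}\phi_n\le C\pi_n.\]
They form a graded cascade whose limit is comparable to $\phi^\nu$.
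\end{proof}

\subsection{A minimax argument}
For $N\ge0$, let $\mathcal U_N$ be the convex set of subharmonic functions
\[ u=P[\psi]-g\mu.\]
Here $P[\psi]$ is the Poisson integral of a bounded function $\psi\le\log^-w-N$, and $\mu$ is a finite positive measure on finitely many of the circles $Z_n$.

\begin{lem}\label{L:Minimax}
For each $N\ge0$ there is $u\in\mathcal U_N$ with
\[ [u]\le2,\qquad u(z)\ge-N\omega(z,\Gamma)+\Theta(N)-1,\]
where $\Theta(N)\ge0$. If $m(\Gamma)>0$ and $\log w\notin L^1(m)$, then $\Theta(N)\to\infty$ as $N\to\infty$.
\end{lem}

\begin{proof}
Let $\Theta(N)$ be the smaller of $N$ and the infimum, over admissible $\nu$, of
\begin{equation}\label{E:Theta}
\|\nu\|+\int_\T\phi^\nu\log^-w\,dm+N\int_\Gamma P^*\nu\,dm.
\end{equation}
For $u\in\mathcal U_N$ and $\|\nu\|<\infty$, consider
\[ \mathcal L(u,\nu)=\|\nu\|+u(z)-\int u\,d\nu=\|\nu\|+\int\psi\,\phi^\nu\,dm-\int\big(g(z,\cdot)-g\nu\big)\,d\mu.\]
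The supremum of $\mathcal L(u,\nu)$ over $u$ is infinite unless $\nu$ is admissible and $\phi^\nu$ satisfies \eqref{E:LogInt}. In that case it equals $\|\nu\|+\int\phi^\nu(\log^-w-N)\,dm$. By Lemma~\ref{L:MeasureCascade}, this is the quantity \eqref{E:Theta} minus $N\omega(z,\Gamma)$. So in all cases
\[\sup_u\mathcal L(u,\nu)\ge-N\omega(z,\Gamma)+\Theta(N).\]

For $A>0$, the convex set $\{\|\nu\|\le A\}$ is compact in the product of the weak-star topologies. Each $u\in\mathcal U_N$ is bounded on $\bigcup_nT_n$ and continuous on each $T_n$. By \eqref{E:Tight}, $\mathcal L(u,\cdot)$ is therefore lower semicontinuous on this set. It is also convex in $\nu$ and affine in $u$. Under these hypotheses, the minimax theorem \cite{F} states that $\sup_u\min_\nu\mathcal L=\min_\nu\sup_u\mathcal L$.

Testing with absolutely continuous measures on a single circle shows that $\min_\nu\mathcal L(u,\nu)\le u(z)-A([u]-1)^+$. Thus some $u\in\mathcal U_N$ satisfies
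\[ u(z)-A\big([u]-1\big)^+\ge-N\omega(z,\Gamma)+\Theta(N)-1.\]
By \eqref{E:Pointwise}, $u(z)\le C[u]$. If we take $A>2C+N+1$, the last inequality forces $[u]\le2$.

Suppose finally that $m(\Gamma)>0$ and that $\Theta(N)$ does not tend to infinity. Then there are $N_j\to\infty$ and admissible $\nu^j$ for which \eqref{E:Theta} stays bounded. Hence
\[\int\omega(a,\Gamma)\,d\nu^j(a)=\int_\Gamma P^*\nu^j\,dm\to0.\]
So $\nu^j(T_n)\to0$ for each $n$, and by \eqref{E:Tight} the total mass of $\nu^j$ tends to $0$. It follows that $\phi^{\nu^j}\to P_z$ in $L^1(m)$. Fatou's lemma gives $\int P_z\log^-w\,dm<\infty$, that is, $\log w\in L^1(m)$.
\end{proof}

\subsection{From subharmonic functions to polynomials}
We round the Riesz measure to an integer-valued one. Because the circles are lacunary, the error is bounded.

\begin{lem}\label{L:Atoms}
For each $u=P[\psi]-g\mu$ in $\mathcal U_N$ there is a bounded analytic function $f$ with $|f|=e^\psi$ on $\T$, and $\big|\log|f|-u\big|\le C_0$ on $\{z\}\cup\bigcup_nT_n$. The constant $C_0$ does not depend on $u$ or $N$.
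\end{lem}

\begin{proof}
Parametrize $Z_n$ by $x\in[0,1)$. Let $\mu'$ be the measure whose distribution function on each $Z_n$ is the integer part of that of $\mu$. It is a finite sum of unit masses. Let $f$ be the outer function with modulus $e^\psi$, multiplied by the Blaschke product with these zeros. Then $\log|f|-u=g\mu-g\mu'$.

For $a\notin Z_n$, the variation of $g(a,\cdot)$ along $Z_n$ is at most twice its maximum there. Integration by parts shows that $Z_n$ contributes at most $3\max_{Z_n}g(a,\cdot)$ to $|g\mu(a)-g\mu'(a)|$. If $a$ has height $y$ and $Z_n$ has height $y'$, then
\[\max_{Z_n}g(a,\cdot)=\log\frac{\sinh\pi(y+y')}{\sinh\pi|y-y'|}.\]
For $a\in T_l$ this is at most $C2^{-|n-l|}$. For $a=z$ the maximum is at most $C2^{-n}$. It remains to sum over $n$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:Main}]
Let $\varepsilon=e^{-N}$. Take $u$ from Lemma~\ref{L:Minimax} and $f$ from Lemma~\ref{L:Atoms}, and replace $f$ by $e^{-C_0}f$. Then $f$ satisfies \eqref{E:Growth}, and
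\[\int|f|w\,dm\le\big(1+\|w\|_{L^1}\big)\varepsilon,\qquad|f(z)|\ge c\,e^{\Theta(N)}\varepsilon^{\omega(z,\Gamma)}.\]
The dilations of $f$ also satisfy \eqref{E:Growth}, and they converge to $f$ at $z$ and in $L^1(w)$. Each dilation is a uniform limit of polynomials. If a polynomial $p$ is within uniform distance $1$ of a dilation, then $p/2\in\Po(X,k)$. After one more division by a constant independent of $N$, we obtain
\[ M(z,\varepsilon)\ge c\,e^{\Theta(N)}\varepsilon^{\omega(z,\Gamma)}.\]
This proves the lower bound. It also rules out $\delta=0$ when $m(\Gamma)>0$ and $\log w\notin L^1(m)$.

If $m(\Gamma)=0$, then the upper bound with $\delta=0$ follows from \eqref{E:Pointwise}. If $\log w\in L^1(m)$, then a constant cascade shows that $\Gamma=\T$. Multiplying $p$ by the outer function with modulus $w$, we get $|p(z)|\le C\int|p|w\,dm$.
\end{proof}

\section{The core for doubling majorants}\label{S:Doubling}

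\subsection{Proof of Theorem~\ref{T:Doubling}}

\textit{Part (i).} Let $(\psi_n)_n$ be any cascade whose limit $\psi$ satisfies \eqref{E:LogInt}. Suppose that $A=\{\psi\ge\tau\}\setminus\Gamma$ has positive measure for some $\tau>0$. We reach a contradiction by building a graded cascade which follows $(\psi_n)_n$ with a short delay.

Let $l$ be a large even integer. Put $\psi_n'=(\tau+\psi_n-\psi_l)^+$ for $n\ge l$, and $\Lambda=2D^2$. Let $\phi_n=\tau$ for $n\le l$, and $\phi_n=\phi_{n-1}$ for odd $n$. For even $n>l$, define $e_n=(\phi_{n-2}-\psi_n')^+$ and
\[\frac1{\phi_n(x)}=\frac1{\phi_{n-2}(x)}+\Lambda\sum_{i\in\mathbb Z}2^{-|i|}\,\frac{e_n}{\phi_{n-2}^2}(x+i2^{-n}).\]
By induction, each $\phi_n$ is $2$-graded. So $\phi_{n-2}(x)\le2^{1+|i|/4}\phi_{n-2}(x+i2^{-n})$, and
\begin{equation}\label{E:Lag}
\phi_{n-2}(x)-\phi_n(x)\le4\Lambda\sum_i2^{-|i|/2}e_n(x+i2^{-n}).
\end{equation}
Let $\theta=e_n/\phi_{n-2}\in[0,1]$. Keeping only the term $i=0$ in the definition, and using convexity in $\theta$, we get
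\[\frac{\phi_n}{\phi_{n-2}}\le\frac1{1+\Lambda\theta}\le1-\theta+\frac\theta\Lambda.\]
Hence $(\phi_n-\psi_n')^+\le e_n/\Lambda$. With $e_l=0$, it follows that for even $n>l$,
\[ k_n\|e_n\|_{X'}\le\tfrac12k_{n-2}\|e_{n-2}\|_{X'}+k_n\|\psi_{n-2}-\psi_n\|_{X'}.\]
So $\sum_nk_n\|e_n\|_{X'}$ is finite, and tends to $0$ as $l\to\infty$. By \eqref{E:Lag}, $(\phi_n)_n$ is a graded cascade. Its limit satisfies $\phi\le\lim_n\psi_n'$, and $\|\tau-\phi\|_{L^1}\to0$ as $l\to\infty$.

Fix $l$ so large that $A\cap\{\phi>0\}$ has positive measure. Choose a dyadic arc $J$ of generation at least $l$, more than half of which lies in this set. On $J$ we have $\psi_l\ge\tau$, and therefore $\phi\le\psi$. A doubling majorant satisfies \eqref{E:LogLog}, so we may take $\zeta_n$ from Lemma~\ref{L:Cutoff}. The limit of the graded cascade $\min(\phi_n,\zeta_n)$ is at most $\psi$, and is positive on a part of $A$ of positive measure. This contradicts $A\cap\Gamma=\emptyset$.

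\medskip
\textit{Part (ii).} Here $X'$ is the Lorentz space with norm $\int_0^\infty m(|f|>\tau)^{1/q'}d\tau$. Let $F$ satisfy \eqref{E:BC}, and fix $l$. Cover the finitely many arcs of $G_0(F)\cup\dots\cup G_l(F)$ by finitely many dyadic arcs, which together meet $F$ in measure less than $2^{-l}$. For $n>l$, cover $G_n(F)$ by arcs of $\Dy_n$ of total measure at most $4m(G_n(F))$. Remove each of these arcs from $\T$ at its own generation. The indicator functions of the remaining sets form a cascade. Its limit is the indicator of a subset of $F$ whose measure tends to $m(F)$ as $l\to\infty$. By (i), $F\subset\Gamma$.

For the converse we round a cascade at random. Let $\Gamma'$ be the essential union of the sets satisfying \eqref{E:BC}. Let $(\phi_n)_n$ be a graded cascade satisfying \eqref{E:LogInt}, normalized by $\phi_0=1$. Put $s=2q'$ and
\[\theta_n=1-(\phi_n/\phi_{n-1})^s\le s\,d_n/\phi_{n-1}.\]
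Let $\xi_1,\xi_2,\dots$ be independent and uniformly distributed in $(0,1)$. At stage $n$, select those arcs of $\Dy_n$ on which $\theta_n>\xi_n$ and which do not lie in an arc selected earlier. Let $F$ be the complement of the interiors of all selected arcs. It is closed, and $G_n(F)$ consists of the interiors of the arcs selected at stage $n$.

A non-dyadic point $x$ survives the first $n$ stages with probability $\phi_n(x)^s$. Splitting $\T$ into the sets where $2^{-j-1}<\phi_{n-1}\le2^{-j}$, we find
\[\E\big[m(G_n(F))\,\big|\,\xi_n\big]\le\sum_{j\ge0}2^{-js}\,m\big(d_n>2^{-j-1}\xi_n/s\big).\]
The function $t^{1/q'}$ is concave and subadditive, so
\[\E\big[m(G_n(F))^{1/q'}\big]\le\sum_{j\ge0}4^{-j}\,2^{j+1}s\,\|d_n\|_{X'}=4s\|d_n\|_{X'}.\]
Also $\E\int_F\log^-w\,dm=\int\phi^s\log^-w\,dm<\infty$. Thus $F$ almost surely satisfies \eqref{E:BC}, and
\[\int_{\T\setminus\Gamma'}\phi^s\,dm=\E\,m(F\setminus\Gamma')=0.\]
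This shows that $\Gamma\subset\Gamma'$.

\medskip
\textit{Part (iii).} Let $A_n$ be the operator of averaging over the arcs of $\Dy_n$. For $0<\sigma<1/q'$, a function $\phi\in L^{q'}$ belongs to $B^\sigma_{q',1}$ if and only if $\sum_n2^{n\sigma}\|\phi-A_n\phi\|_{q'}<\infty$ (see \cite[Chapter 12]{DL}). The limit of a cascade has this property, since $\|\phi-A_n\phi\|_{q'}\le2\sum_{i>n}\|d_i\|_{q'}$.

Conversely, let $\phi\ge0$ have this property. The functions $\psi_n=\min_{i\le n}A_i\phi$ form a cascade, because $\psi_{n-1}-\psi_n\le|A_{n-1}\phi-A_n\phi|$. Since $A_n\phi\to\phi$ almost everywhere, its limit is at most $\phi$ and is positive on $\{\phi>0\}$. Now apply (i). \qed

\subsection{An irregular majorant}\label{S:Example}
We show that the monotonicity of $h$ cannot simply be deleted from the first assertion of Malman's theorem, nor doubling from Theorem~\ref{T:Doubling}.

Put $b_1=2$, $L_i=2^{i+1}b_i$ and $b_{i+1}=2^{L_i^2}$. Choose integers $-1=n_0<n_1<\dots$ with $2^{n_i}\ge i\,b_{i+1}$ for $i\ge1$. Let $k_n=b_i$ for $n_{i-1}<n\le n_i$, and let $k$ be linear between consecutive points $2^{-n}$. Then $h(t)=tk(t)\le1/i$ for $t\le2^{-n_i}$, so $h(0+)=0$.

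For each $i$, select every $L_i$th arc of $\Dy_{n_i}$, and call the union of these arcs $H_i$. Let $E$ be the complement of the interiors of the maximal selected arcs. Since $\sum_ib_im(H_i)=1/2$, it is an $h$-Beurling-Carleson set of positive measure. If the limit $\phi$ of a $B$-graded cascade vanishes outside $E$, then by \eqref{E:Tail},
\[\int_\T\phi\,dm\le\int_\T\phi_{n_i}\,dm\le L_iB^{L_i}\int_{H_i}\phi_{n_i}\,dm\le\frac{CL_iB^{L_i}}{b_{i+1}}\to0.\]
So the core of $1_E$ is null, and the Khinchin-Ostrowski property fails.

\section{The critical majorants}\label{S:Critical}

We prove Theorem~\ref{T:Critical}.

\subsection{At and above the critical majorant}
Assume that $\liminf_{t\to0}\beta(t)k(t)>0$. Since $d_n$ is a step function of generation $n$, every cascade satisfies
\[\|d_n\|_{L^\infty}\le\frac{\|d_n\|_{X'}}{\beta(2^{-n})}\le Ck_n\|d_n\|_{X'}.\]
Hence $\phi_n\to\phi$ uniformly, and $\phi$ is continuous at every non-dyadic point. If $\phi$ is positive at such a point and \eqref{E:LogInt} holds, then $\log w$ is integrable near that point. Thus $\Gamma\subset O(w)$.

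Now assume also \eqref{E:LogLog}. If $O(w)\setminus\Gamma$ had positive measure, it would fill more than half of some dyadic arc $J\ne\T$ on which $\log w$ is integrable. This is impossible, since by Lemma~\ref{L:Cutoff} the middle half of $J$ lies in $\Gamma$.

\subsection{Below the critical majorant}
Assume that $\liminf_{t\to0}\beta(t)k(t)=0$. The function $\beta$ is non-decreasing and $\beta(2t)\le2\beta(t)$, so the lower limit is also zero along the points $2^{-n}$. Choose increasing integers $n_i\ge i+2$, $i\ge1$, with $k_{n_i}\beta(2^{-n_i})\le4^{-i}$. Choose arcs $I_i\in\Dy_{n_i}$ so that every open arc contains infinitely many of them.

Let $F_i$ be equal to $2^{i-j}$ on the arcs of $\Dy_{n_i}$ which are $j$ steps away from $I_i$. This function is $2$-graded, and $k_{n_i}\|F_i\|_{X'}\le3\cdot2^{-i}$. Therefore
\[\phi_n=\Big(1+\sum_{i:\,n_i\le n}F_i\Big)^{-1}\]
is a graded cascade. Its limit is positive almost everywhere, since $\sum_iF_i$ is integrable, and it is at most $2^{-i}$ on $I_i$. The weight
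\[ w=\exp\Big(-\sum_i2^{n_i}1_{I_i}\Big)\]
satisfies $\int\phi\log^-w\,dm\le\sum_i2^{-i}$, so $\Gamma=\T$. Yet $\log w$ is integrable on no arc.

Finally, let $k$ be doubling, and let $E$ be the complement of the interiors of the arcs $I_i$. It is closed, has no interior, and has positive measure. Removing $I_i$ at generation $n_i$ defines a cascade with limit $1_E$. By Theorem~\ref{T:Doubling}(i), $\Gamma(X,k,1_E)=E$. \qed

\begin{thebibliography}{BLM}

\bibitem[BS]{BS} C. Bennett and R. Sharpley, \textit{Interpolation of Operators}, Academic Press, 1988.

\bibitem[BLM]{BLM} L. Bergqvist, A. Limani and B. Malman, \textit{Uniqueness sets in weighted $\ell^2$-spaces via simultaneous approximation}, arXiv:2609.24307.

\bibitem[BM]{BM} L. Bergqvist and B. Malman, \textit{Distributing mass under a pointwise bound and an application to weighted polynomial approximation}, arXiv:2408.05222.

\bibitem[DL]{DL} R. A. DeVore and G. G. Lorentz, \textit{Constructive Approximation}, Springer, 1993.

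\bibitem[F]{F} K. Fan, \textit{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{39} (1953), 42--47.

\bibitem[G]{G} T. W. Gamelin, \textit{Uniform Algebras and Jensen Measures}, Cambridge University Press, 1978.

\bibitem[HJ]{HJ} V. Havin and B. J\"oricke, \textit{The Uncertainty Principle in Harmonic Analysis}, Springer, 1994.

\bibitem[H]{H} L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem[Kh]{Kh} S. V. Khrushchev, \textit{The problem of simultaneous approximation and of removal of the singularities of Cauchy type integrals}, Trudy Mat. Inst. Steklov. \textbf{130} (1978), 124--195.

\bibitem[KM]{KM} T. L. Kriete and B. D. MacCluer, \textit{Mean-square approximation by polynomials on the unit disk}, Trans. Amer. Math. Soc. \textbf{322} (1990), 1--34.

\bibitem[M23]{M23} B. Malman, \textit{Revisiting mean-square approximation by polynomials in the unit disk}, arXiv:2304.01400.

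\bibitem[M25]{M25} B. Malman, \textit{A critical majorant for the Khinchin-Ostrowski property}, arXiv:2506.06911.

\bibitem[R]{R} A. Rashkovskii, \textit{Classical and new $\log\log$-theorems}, arXiv:0710.3538.

\bibitem[T]{T} M. Tsuji, \textit{Potential Theory in Modern Function Theory}, Maruzen, 1959.

\bibitem[VJ]{VJ} A. L. Volberg and B. J\"oricke, \textit{Summability of the logarithm of an almost analytic function and a generalization of the Levinson-Cartwright theorem}, Math. USSR-Sb. \textbf{58} (1987), 337--349.

\end{thebibliography}

\end{document}
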